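\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Boundary Triplet for the 1D Fractional Laplacian]{An Elementary Construction of the Boundary Triplet for the Restricted Fractional Laplacian on a Finite Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
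We give a short proof of a theorem of Behrndt, Holzmann, and Mugnolo on the restricted fractional Laplacian $(-\Delta)^a$, $a\in(\frac12,1)$, on a bounded interval: the adjoint of the minimal realization has a H\"ormander transmission space as its domain, and the weighted Dirichlet and Neumann traces form a boundary triplet for it. The original argument rests on Grubb's regularity theory and Green's formula for pseudodifferential boundary problems. We replace both by an inequality that follows from Plancherel's theorem, one contour integral, and linear algebra in dimension four. We also recover the description of all self-adjoint realizations, including the Friedrichs and Krein--von Neumann extensions, and the negative eigenvalue of the Neumann realization.
\end{abstract}

\maketitle

\section{Introduction}

The fractional Laplacian $(-\Delta)^a$ on the real line, that is, the Fourier multiplier with symbol $|\xi|^{2a}$, is a basic model of a nonlocal operator. On a bounded interval $(\alpha,\beta)$ it gives rise to the \textit{restricted} fractional Laplacian: one applies $(-\Delta)^a$ to functions vanishing outside the interval and keeps only the part of the result inside it. Although this operation is nonlocal, its self-adjoint realizations are determined by conditions at the two endpoints, just as for $-d^2/dx^2$.

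To be precise, fix $a\in(\frac12,1)$, let $t$ be the distance to $\{\alpha,\beta\}$, and consider the weighted traces
\begin{equation}\label{traces}
\Upsilon_0f=\Gamma(a)\begin{pmatrix}(t^{1-a}f)(\alpha)\\(t^{1-a}f)(\beta)\end{pmatrix},\qquad
\Upsilon_1f=\Gamma(a+1)\begin{pmatrix}(t^{1-a}f)'(\alpha)\\-(t^{1-a}f)'(\beta)\end{pmatrix}.
\end{equation}
Let $S$ be the minimal realization, defined on the $H^{2a}(\R)$-functions supported in $[\alpha,\beta]$. Behrndt, Holzmann, and Mugnolo proved in \cite[Theorem~4.2]{BHM} that $S$ is closed, that $\dom S^*$ is the transmission space $H^{(a-1)(2a)}([\alpha,\beta])$, and that $\{\C^2,\Upsilon_0,\Upsilon_1\}$ is a boundary triplet for $S^*$. Their proof verifies an abstract criterion by means of three results of Grubb: the mapping properties of $(-\Delta)^a$ on transmission spaces, the regularity theorem that identifies the Dirichlet domain \cite{G15}, and Green's formula \cite{G18}. These hold in any dimension and for large classes of operators. They are obtained by factorization of symbols, localization, and the Boutet de Monvel calculus. Elementary versions for the model operator $(1-\Delta)^a$ on a half-space are given in \cite[Section~3]{G18} and \cite[Section~1.3]{G22}.

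Our objective is to prove the theorem directly on the interval, without any of these three results. The only estimate of substance is
\begin{equation}\label{key}
\|(-\Delta)^au\|_{L^2(\R)}\le\bigl(1+|\tan\pi a|\bigr)\,\|(-\Delta)^au\|_{L^2(\alpha,\beta)},\qquad u\in\dom S.
\end{equation}
It holds because the squared moduli of the left and the right fractional derivative of $u$ have the same first moment. By \eqref{key} the range of $S$ is closed. A computation with polynomials then shows that it has codimension two, and this determines $\dom S^*$. In particular, we never have to study the regularity of an unknown solution. Since $\dom S^*/\dom S$ is spanned by four explicit functions, Green's identity reduces to a Beta integral.

Several ingredients are known. The action of the kernel $|x-y|^{1-2a}$ on weighted polynomials goes back to P\'olya and Szeg\H{o} \cite{PS31}, and the treatment of this kernel by complex analysis to Carleman \cite{C22}. For the fractional Laplacian the formulas are due to Dyda \cite{D12}. They were used for regularity theory in weighted spaces in \cite{ABBM18,EHR18}, and in \cite{BHM} to compute the Weyl function once the triplet is available. Our splitting of the transmission space follows the idea of \cite[Section~5]{G15} and \cite[Theorem~1.2]{G22}. The moment identity is in the spirit of Rellich--Pohozaev identities, cf.\ \cite{RS14}. Bounds for $(-\Delta)^au$ outside a domain by its values inside are also used in \cite{CFR26}, to obtain Sobolev estimates of order below $a+\frac12$. What we add is the short proof of \eqref{key} and the observation that it turns the polynomial formulas into a proof of the whole theorem. The argument is specific to dimension one.

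Section~\ref{sec2} recalls the notion of a boundary triplet. In Section~\ref{sec3} we describe the transmission space, starting from its definition. The theorem is proved in Section~\ref{sec4}, which ends with its spectral consequences.

\subsection*{Notations}
We put $\ell=\beta-\alpha$ and $\rho(x)=(x-\alpha)(\beta-x)$ for $x\in(\alpha,\beta)$. A function on an interval is always identified with its extension by zero to $\R$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\alpha,\beta)$ or $\C^2$, and $\|\cdot\|_\R$ is the norm of $L^2(\R)$. We write $\cP$ for the polynomials and $\cP_n$ for those of degree at most $n$. The function $x_\pm^\mu$ equals $|x|^\mu$ for $\pm x>0$ and zero otherwise. The Fourier transform is $\widehat u(\xi)=\int e^{-ix\xi}u(x)\,dx$, and complex powers are principal.

\section{Boundary triplets and self-adjoint extensions}\label{sec2}

In this section $S$ is any densely defined closed symmetric operator in a Hilbert space. We only need finite-dimensional boundary spaces.

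\begin{definition}
Let $\Upsilon_0,\Upsilon_1:\dom S^*\to\C^N$ be linear. Then $\{\C^N,\Upsilon_0,\Upsilon_1\}$ is a \textit{boundary triplet} for $S^*$ if $(\Upsilon_0,\Upsilon_1)^\top$ maps onto $\C^{2N}$ and Green's identity holds:
\begin{equation}\label{green}
(S^*f,g)-(f,S^*g)=(\Upsilon_1f,\Upsilon_0g)-(\Upsilon_0f,\Upsilon_1g),\qquad f,g\in\dom S^*.
\end{equation}
\end{definition}

The following standard fact, see \cite[Chapter~2]{BHS20} or \cite[Section~1]{BGP08}, is used only for the applications in Section~\ref{secspec}.

\begin{proposition}\label{abstract}
Given such a triplet, the self-adjoint extensions of $S$ are exactly the operators $S^*\upharpoonright\ker(\cB\Upsilon_0-\cA\Upsilon_1)$, where $\cA,\cB\in\C^{N\times N}$, $\cA\cB^*=\cB\cA^*$, and $(\cA\,|\,\cB)$ has rank $N$. In the domain of each of them $\dom S$ has codimension $N$.
\end{proposition}

\section{The H\"ormander transmission space and its traces}\label{sec3}

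This section concerns function spaces only; the fractional Laplacian does not appear.

\subsection{Sobolev spaces}
For an open interval $J$, let $\dot H^s(\overline J)$ consist of the elements of $H^s(\R)$ supported in $\overline J$, and let $\overline H^s(J)$ consist of the restrictions of elements of $H^s(\R)$ to $J$. Besides the Sobolev and Rellich embedding theorems we use three textbook facts; see \cite[Chapter~3]{M00} or the summary in \cite[Sections~1.1 and 1.2]{G15}.
\begin{itemize}
\item[(S1)] $C_0^\infty(J)$ is dense in $\dot H^s(\overline J)$.
\item[(S2)] For $s\in(\frac32,\frac52)$ the space $\dot H^s(\overline J)$ coincides, with equivalent norms, with the space of all $g\in\overline H^s(J)$ such that $g=g'=0$ at the finite endpoints of $J$.
\item[(S3)] (Paley--Wiener) The multiplier $\Xi^\mu$ with symbol $(1+i\xi)^\mu$ is an isomorphism of $\dot H^s([0,\infty))$ onto $\dot H^{s-\mu}([0,\infty))$ for all $s,\mu\in\R$.
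\end{itemize}

\subsection{The space $H^{(a-1)(2a)}([\alpha,\beta])$}
Transmission spaces are defined on the half-line and carried over to the interval by local coordinates; see \cite[Introduction and Section~1.3]{G15} and \cite[Section~1.4]{G22}. For $f\in L^2(\alpha,\beta)$ we write $f_\alpha(\tau)=f(\alpha+\tau)$ and $f_\beta(\tau)=f(\beta-\tau)$.

\begin{definition}\label{defH}
Let $\cH_+=\Xi^{1-a}\,\overline H^{a+1}(0,\infty)$, with the norm carried over from $\overline H^{a+1}(0,\infty)$. The space $\cH=H^{(a-1)(2a)}([\alpha,\beta])$ consists of all $f\in L^2(\alpha,\beta)$ such that $\chi f_e\in\cH_+$ for $e\in\{\alpha,\beta\}$ and all $\chi\in C_0^\infty(-\infty,\ell)$. Its topology is induced by the maps $f\mapsto\chi f_e$.
\end{definition}

\begin{lemma}\label{lemH}
One has $\rho^{a-1}C^\infty([\alpha,\beta])\subset\cH$ and
\begin{equation}\label{split}
\cH=\dot H^{2a}([\alpha,\beta])\dotplus\rho^{a-1}\cP_3.
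\end{equation}
Every $f\in\cH$ has expansions
\begin{equation}\label{expansion}
f_e(\tau)=c_e\tau^{a-1}+d_e\tau^a+o(\tau^a),\qquad\tau\searrow0,\quad e\in\{\alpha,\beta\}.
\end{equation}
The map $f\mapsto(c_\alpha,c_\beta,d_\alpha,d_\beta)$ is continuous from $\cH$ onto $\C^4$, with kernel $\dot H^{2a}([\alpha,\beta])$.
\end{lemma}

\begin{proof}
For $b>0$ the function $k_b(\tau)=\tau_+^{b-1}\exp(-\tau)/\Gamma(b)$ has Fourier transform $(1+i\xi)^{-b}$. By (S2), $\overline H^{a+1}(0,\infty)$ is the topological direct sum of $\dot H^{a+1}([0,\infty))$ and $\spn\{k_1,k_2\}$. Hence (S3) gives the topological direct sum
\begin{equation}\label{half}
\cH_+=\dot H^{2a}([0,\infty))\dotplus\spn\{k_a,k_{a+1}\}.
\end{equation}
Since $a>\frac12$, we have $\tau_+^{a+1}\in H^2_{\rm loc}(\R)$, and so Taylor's formula yields
\begin{equation}\label{taylor}
\tau_+^{a-1}\varphi-\varphi(0)\tau_+^{a-1}-\varphi'(0)\tau_+^a\in H^{2}_{\rm loc}\subset H^{2a}_{\rm loc}\qquad\text{for smooth }\varphi.
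\end{equation}
In particular, the pairs $k_a,k_{a+1}$ and $\tau_+^{a-1},\tau_+^a$ have the same span modulo $H^{2a}_{\rm loc}$, and multiplication by a cutoff maps this span into itself. Thus $f\in\cH$ if and only if there are numbers $c_e,d_e$ with
\begin{equation}\label{local}
f_e-c_e\tau_+^{a-1}-d_e\tau_+^a\in H^{2a}_{\rm loc}(-\infty,\ell),\qquad e\in\{\alpha,\beta\}.
\end{equation}
The function in \eqref{local} vanishes for $\tau<0$. As $2a-\frac12>a$, it is locally H\"older continuous with an exponent larger than $a$. This proves \eqref{expansion}, so the coefficients are unique, and they depend continuously on $f$ by \eqref{half}. By \eqref{local} they all vanish precisely when $f\in\dot H^{2a}([\alpha,\beta])$.

If $f=\rho^{a-1}p$ with $p$ smooth, then \eqref{local} holds by \eqref{taylor}, and $c_e,d_e$ are the value and the derivative of $(\ell-\tau)^{a-1}p_e(\tau)$ at $\tau=0+$. An element of $\cP_3$ with two double zeros vanishes. The coefficient map is therefore injective on $\rho^{a-1}\cP_3$, hence bijective onto $\C^4$, and \eqref{split} follows.
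\end{proof}

By \eqref{expansion} the values and derivatives in \eqref{traces} exist as one-sided limits for every $f\in\cH$, and
\[
\Upsilon_0f=\Gamma(a)(c_\alpha,c_\beta)^\top,\qquad\Upsilon_1f=\Gamma(a+1)(d_\alpha,d_\beta)^\top.
\]
These maps are continuous, and $\rho^{a-1}C^\infty([\alpha,\beta])$ is dense in $\cH$ by (S1) and \eqref{split}. They therefore agree with the traces in \cite{BHM,G18}, which are defined by continuous extension from weighted smooth functions.

\begin{remark}
In \cite{BHM} the same space is introduced in its global form, as the image of $\overline H^{a+1}(\alpha,\beta)$ under an order-reducing operator that maps each $\dot H^{s}([\alpha,\beta])$ isomorphically onto $\dot H^{s+a-1}([\alpha,\beta])$. One can read off \eqref{split} from that form as well. By (S2), $\dot H^{2a}([\alpha,\beta])$ is a closed subspace of codimension four. The space $\rho^{a-1}\cP_3$, which is part of the subspace on which the traces are initially defined, is then a complement.
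\end{remark}

\section{Self-adjoint realizations of the fractional Laplacian}\label{sec4}

The \textit{minimal realization} is the operator in $L^2(\alpha,\beta)$ given by
\[
Su=\bigl((-\Delta)^au\bigr)\big|_{(\alpha,\beta)},\qquad\dom S=\dot H^{2a}([\alpha,\beta]).
\]
It is densely defined and symmetric, and by (S1) its adjoint can be computed by testing with $C_0^\infty(\alpha,\beta)$. Thus $f\in L^2(\alpha,\beta)$ lies in $\dom S^*$ exactly when the distribution $((-\Delta)^af)|_{(\alpha,\beta)}$ lies in $L^2(\alpha,\beta)$, and this distribution is then $S^*f$.

\textit{In all proofs below we take $(\alpha,\beta)=(-1,1)$, so that $\rho=1-x^2$.} This is no restriction. A translation and a dilation by $L=\ell/2$ preserve \eqref{split}, and multiply $(-\Delta)^a$, $\Upsilon_0$, $\Upsilon_1$ by $L^{-2a}$, $L^{1-a}$, $L^{-a}$, respectively. Both sides of \eqref{green} are then multiplied by $L^{1-2a}$.

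We shall use the left and right Riemann--Liouville derivatives of $f\in L^2(-1,1)$,
\begin{equation}\label{RL}
D_\pm f=\frac1{\Gamma(2-2a)}\,\frac{d^2}{dx^2}\bigl(x_\pm^{1-2a}*f\bigr).
\end{equation}
The Fourier transform of $x_\pm^{1-2a}$ is $\Gamma(2-2a)(\pm i\xi)^{2a-2}$. Hence $D_\pm$ is the multiplier with symbol $(\pm i\xi)^{2a}=e^{\pm i\pi a\sgn\xi}|\xi|^{2a}$, and
\begin{equation}\label{sum}
D_+f+D_-f=2\cos(\pi a)\,(-\Delta)^af\qquad\text{on }\R.
\end{equation}

\subsection{An estimate for the minimal realization}

\begin{lemma}\label{lemclosed}
The inequality \eqref{key} holds. The operator $S$ is closed, has closed range, and has a positive lower bound.
\end{lemma}

\begin{proof}
By (S1) it suffices to prove \eqref{key} for $u\in C_0^\infty(-1,1)$. Put $F=(-\Delta)^au$ and $F_\pm=D_\pm u$. The functions $\widehat F_\pm=(\pm i\xi)^{2a}\widehat u$ belong to $H^1(\R)$, so Plancherel's theorem gives
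\[
\int_\R x|F_\pm|^2\,dx=\frac i{2\pi}\int_\R(\widehat F_\pm)'\,\overline{\widehat F_\pm}\,d\xi.
\]
On each half-axis $\widehat F_+$ and $\widehat F_-$ differ by a constant factor of modulus one. Therefore
\begin{equation}\label{moment}
\int_\R x\bigl(|F_+|^2-|F_-|^2\bigr)\,dx=0.
\end{equation}
By \eqref{RL}, $F_-=0$ for $x>1$ and $F_+=0$ for $x<-1$. In view of \eqref{sum}, the integrand in \eqref{moment} thus equals $4\cos^2(\pi a)|x||F|^2$ for $|x|>1$. For $|x|<1$ its modulus is at most $|F_++F_-||F_+-F_-|=2|\cos\pi a||F||F_+-F_-|$. Since $\|F_+-F_-\|_\R=2\sin(\pi a)\|F\|_\R$, the Cauchy--Schwarz inequality yields
\[
\int_{|x|>1}|F|^2\,dx\le|\tan\pi a|\,\|Su\|\,\|F\|_\R.
\]
Adding $\int_{|x|<1}|F|^2\,dx\le\|Su\|\|F\|_\R$ we obtain \eqref{key}.

For $u\in\dom S$ we have $|\widehat u|^2\le2\|u\|^2$, and hence
\[
(Su,u)=\frac1{2\pi}\int_\R|\xi|^{2a}|\widehat u|^2\,d\xi\ge\|u\|^2-\frac1{2\pi}\int_{-1}^1|\widehat u|^2\,d\xi\ge\Bigl(1-\frac2\pi\Bigr)\|u\|^2.
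\]
Together with \eqref{key} this shows that $\|Su\|$ is equivalent to the $H^{2a}(\R)$-norm on the complete space $\dot H^{2a}([-1,1])$. So $S$ and $\ran S$ are closed.
\end{proof}

\subsection{Weighted polynomials}
The space $\rho^{a-1}\cP_3$ on $(-1,1)$ has the basis
\[
u_j=x^j\rho^a,\qquad v_j=x^j\rho^{a-1},\qquad j\in\{0,1\}.
\]
The formulas in the next lemma are known, cf.\ \cite{D12,PS31}. We include a proof to keep the argument self-contained.

\begin{lemma}\label{lempoly}
The space $\rho^{a-1}\cP$ lies in $\dom S^*$ and is mapped by $S^*$ onto $\cP$. Moreover,
\begin{equation}\label{action}
S^*v_j=0,\qquad S^*u_j=\Gamma(2a+1+j)\,x^j,\qquad j\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in(-1,1)$ and let $\Phi(z)=(z-x)^{1-2a}(z-1)^{a-1}(z+1)^{a-1}$. The exponents add up to $-1$, so $\Phi$ extends holomorphically to $\C\setminus[-1,1]$. For $|z|>1$,
\[
\Phi(z)=\frac1z\Bigl(1-\frac1{z^2}\Bigr)^{a-1}\Bigl(1-\frac xz\Bigr)^{1-2a}
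=\sum_{m,k\ge0}b_m\frac{\Gamma(2a-1+k)}{\Gamma(2a-1)\,k!}\,\frac{x^k}{z^{2m+k+1}},
\]
where $b_m=(-1)^m\binom{a-1}{m}$. On the upper side of the cut, $\Phi$ has argument $\pi(a-1)$ along $(x,1)$ and $-\pi a$ along $(-1,x)$. Both angles have sine $-\sin\pi a$, and the values on the lower side are the complex conjugates. We integrate $z^n\Phi(z)$ over a large circle and contract the circle to the cut, which is allowed as all three exponents exceed $-1$. This gives
\[
\frac{\sin\pi a}{\pi}\int_{-1}^1|x-y|^{1-2a}y^n\rho(y)^{a-1}\,dy=\sum_{2m+k=n}b_m\frac{\Gamma(2a-1+k)}{\Gamma(2a-1)\,k!}\,x^k.
\]
By \eqref{RL}, \eqref{sum}, and the reflection formula $\Gamma(2a-1)\Gamma(2-2a)=-\pi/\sin2\pi a$, we get
\[
(-\Delta)^a(x^n\rho^{a-1})=-\frac{d^2}{dx^2}\sum_{2m+k=n}b_m\frac{\Gamma(2a-1+k)}{k!}\,x^k\qquad\text{on }(-1,1).
\]
The right-hand side vanishes for $n=0,1$ and has degree exactly $n-2$ for $n\ge2$. For $n=2$ it is $-\Gamma(2a+1)$, and for $n=3$ it is $-\Gamma(2a+2)x$. Since $\rho^{a-1}\in L^2(-1,1)$ and $u_j=v_j-x^{j+2}\rho^{a-1}$, all claims follow.
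\end{proof}

\subsection{The boundary triplet}
We can now prove \cite[Theorem~4.2]{BHM}. As there, the \textit{maximal realization} is the restricted fractional Laplacian with domain $\cH$, and the \textit{Dirichlet realization} $A_{\rm D}$ is its restriction to $\ker\Upsilon_0$. The last assertion below also covers \cite[Proposition~4.10]{BHM}.

\begin{theorem}\label{main}
Let $a\in(\frac12,1)$ and $-\infty<\alpha<\beta<\infty$. Then $S$ is densely defined, closed, and symmetric, and
\[
\dom S^*=H^{(a-1)(2a)}([\alpha,\beta]).
\]
Thus the minimal and the maximal realization are adjoint to each other. The maps \eqref{traces} form a boundary triplet $\{\C^2,\Upsilon_0,\Upsilon_1\}$ for $S^*$, and $\dom S=\ker\Upsilon_0\cap\ker\Upsilon_1$. The Dirichlet realization $A_{\rm D}=S^*\upharpoonright\ker\Upsilon_0$ is self-adjoint and equals the Friedrichs extension of $S$.
\end{theorem}

\begin{proof}
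We know from Lemma~\ref{lemclosed} that $S$ is closed. By Lemma~\ref{lemH}, $(\Upsilon_0,\Upsilon_1)^\top$ maps $\cH$ onto $\C^4$ with kernel $\dom S$. It remains to identify $\dom S^*$, to prove \eqref{green}, and to identify $A_{\rm D}$.

\textit{Step 1: the domain of the adjoint.} By \eqref{split} and \eqref{action},
\[
\cH=\dom S\dotplus\spn\{u_0,u_1,v_0,v_1\}\subset\dom S^*,\qquad S^*\cH=\ran S+\cP_1.
\]
The last space is closed by Lemma~\ref{lemclosed}. It contains all polynomials by Lemma~\ref{lempoly}, because $\rho^{a-1}\cP\subset\cH$. Hence it is all of $L^2(-1,1)$. It follows that $\ker S^*=(\ran S)^\perp$ has dimension at most two, so that
\[
\ker S^*=\spn\{v_0,v_1\}\subset\cH.
\]
Given $f\in\dom S^*$, choose $g\in\cH$ with $S^*g=S^*f$. Then $f\in g+\ker S^*\subset\cH$.

\textit{Step 2: Green's identity.} Both sides of \eqref{green} are skew-Hermitian forms on $\cH$ which vanish when one argument lies in $\dom S$. It is therefore enough to compare them on $u_0,u_1,v_0,v_1$. With $x=\pm(1-\tau)$ and $\rho=\tau(2-\tau)$ one reads off
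\begin{equation}\label{values}
\begin{aligned}
\Upsilon_0u_j&=0,&\qquad\Upsilon_1u_j&=2^a\Gamma(a+1)\,\varepsilon_j,\\
\Upsilon_0v_j&=2^{a-1}\Gamma(a)\,\varepsilon_j,&\Upsilon_1v_j&=\mu_j\Upsilon_0v_j,
\end{aligned}
\end{equation}
where $\varepsilon_j=((-1)^j,1)^\top$ and $\mu_j=a(\frac{1-a}2-j)$. For two basis functions of opposite parity both sides of \eqref{green} vanish, by \eqref{action} and $\varepsilon_0\perp\varepsilon_1$. They also vanish for two equal basis functions, since these are real. Only the pairs $f=u_j$, $g=v_j$ are left. For them the right-hand side is $4^a\Gamma(a)\Gamma(a+1)$ by \eqref{values}, and the left-hand side is
\[
\Gamma(2a+1+j)\int_{-1}^1x^{2j}(1-x^2)^{a-1}\,dx=\frac{\Gamma(2a+1+j)\,\Gamma(j+\frac12)\,\Gamma(a)}{\Gamma(a+j+\frac12)}.
\]
This number is the same for $j=0$ and $j=1$. By the duplication formula $\sqrt\pi\,\Gamma(2a+1)=4^a\Gamma(a+\frac12)\Gamma(a+1)$, it equals $4^a\Gamma(a)\Gamma(a+1)$.

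\textit{Step 3: the Dirichlet realization.} The form norm of $S$ is equivalent to the $H^a(\R)$-norm. So the domain of the Friedrichs extension $S_F\subset S^*$ lies in $H^a(\R)\subset L^\infty(\R)$. A bounded $f\in\cH$ has $\Upsilon_0f=0$, whence $S_F\subset A_{\rm D}$. As $S_F$ is self-adjoint and $A_{\rm D}$ is symmetric by \eqref{green}, the two operators coincide.
\end{proof}

\subsection{Self-adjoint extensions and their spectra}\label{secspec}
We close by deriving the principal spectral statements of \cite{BHM}, namely Propositions~4.5, 4.9, and 4.13 and the eigenvalue count in Proposition~4.15 there. The Weyl function is not needed for this.

\begin{corollary}
The following assertions hold.
\begin{itemize}
\item[{\rm(i)}] The self-adjoint extensions of $S$ are the restrictions of $S^*$ given by $\cB\Upsilon_0f=\cA\Upsilon_1f$, where $\cA,\cB\in\C^{2\times2}$, $\cA\cB^*=\cB\cA^*$, and $(\cA\,|\,\cB)$ has rank two. Each has purely discrete spectrum and at most two eigenvalues in $(-\infty,0]$, counted with multiplicity. In particular, each is bounded from below.
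\item[{\rm(ii)}] The Krein--von Neumann extension $S^*\upharpoonright(\dom S\dotplus\ker S^*)$ is given by
\[
\Upsilon_1f=\frac a{\beta-\alpha}\begin{pmatrix}-a&1\\1&-a\end{pmatrix}\Upsilon_0f.
\]
\item[{\rm(iii)}] The Neumann realization $A_{\rm N}=S^*\upharpoonright\ker\Upsilon_1$ has exactly one eigenvalue in $(-\infty,0]$. This eigenvalue is simple and negative.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The parametrization follows from Theorem~\ref{main} and Proposition~\ref{abstract}. With the graph norm, $\dom S^*$ is a finite-dimensional extension of $\dot H^{2a}([-1,1])$. It thus embeds compactly in $L^2(-1,1)$, and the spectra are discrete. The span of three orthogonal eigenfunctions with nonpositive eigenvalues would contain a nonzero element of $\dom S$, contradicting the positivity of $S$.

(ii) For $\beta-\alpha=2$ the displayed matrix, including its prefactor, maps $\varepsilon_j$ to $\mu_j\varepsilon_j$. By \eqref{values} the condition holds on $\dom S\dotplus\spn\{v_0,v_1\}$. This space and the space defined by the condition both have codimension two in $\cH$, so they are equal.

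(iii) The function $w=v_0-\frac{1-a}4u_0$ lies in $\dom A_{\rm N}$ by \eqref{values}. It is positive on $(-1,1)$, while $A_{\rm N}w$ is a negative constant by \eqref{action}. Hence $(A_{\rm N}w,w)<0$, and there is a negative eigenvalue.

Since $\cH=\dom A_{\rm D}\dotplus\spn\{v_0,v_1\}$, the elements of $\dom A_{\rm N}$ of the form $f=g+cv_1$, with $g\in\dom A_{\rm D}$ and $c\in\C$, make up a subspace of codimension at most one. For them $\Upsilon_1g=-c\mu_1\Upsilon_0v_1$, and \eqref{green} gives
\[
(A_{\rm N}f,f)=(A_{\rm D}g,g)+(\Upsilon_1g,c\Upsilon_0v_1)=(A_{\rm D}g,g)-\mu_1|c|^2\|\Upsilon_0v_1\|^2.
\]
This is positive for $f\ne0$, because $A_{\rm D}=S_F$ has a positive lower bound and $\mu_1<0$. So the eigenvalues in $(-\infty,0]$ have total multiplicity at most one.
\end{proof}

\end{document}
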